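# The symmetric-side-channel capacity of the BB84 and generalized amplitude damping channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum capacity with symmetric side channels is an additive upper bound on the quantum capacity. Its single-letter formula is a supremum over auxiliary systems of unbounded dimension, which has prevented its evaluation. Here it is determined for every generalized amplitude damping channel, a family that includes the BB84 channel. It is shown that fermionic Gaussian states approach the supremum, which then becomes an explicit maximum over two probability measures on an interval. Side channels of $O(\log^2(1/\epsilon))$ qubits come within $\epsilon$ of the capacity, so the capacity is computable. For the BB84 channel it lies between $K$ and $2K-H$, where $H$ is the hashing rate and $K$ is the key rate with noisy preprocessing. At 5% error these bounds differ by less than $2\times10^{-6}$ bits.

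**Keywords:** Quantum capacity, symmetric side channels, BB84 channel, fermionic Gaussian states.

## I. Symmetric side channels

Symmetric side channels were introduced in [1] as a means of bounding the quantum capacity $Q$. Such a channel treats the receiver and the environment alike, and has zero capacity on its own. If the sender may use these channels freely, the capacity becomes a quantity $Q_{ss}$ that is additive and convex. It underlies the superactivation of quantum capacity [2].

Let a channel have input $A$, output $B$ and environment $E$. For a state of $A$ and two further systems $F,G$, define
$$
\Delta(X)=S(BX)-S(EX)\quad (X=F,G),\qquad \Psi=\tfrac12\bigl(\Delta(F)+\Delta(G)\bigr). \tag{1}
$$
Logarithms are natural, and $h$ is the binary entropy function. The following is the formula of [1], written with a purifying system.

**Lemma 1** ([1]).

1. $Q_{ss}=\sup\Psi$, over all finite-dimensional $F,G$ and all states of $AFG$.
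2. Each value of $\Psi$ is a coherent information of the channel used together with a symmetric side channel of output dimension $2\max(\dim F,\dim G)$.
3. $Q\le Q_{ss}$, with equality for degradable channels.

The authors of [1] found no bound on the dimensions of $F$ and $G$, and noted that this kept them from evaluating $Q_{ss}$ even numerically. It was recently shown in [3] that no such bound exists: for a channel of full Kraus rank, a positive $Q_{ss}$ is never attained in finite dimension. The same paper proves that $Q_{ss}>0$ for every qubit channel that is not antidegradable. These results leave open the value of $Q_{ss}$, and the dimension needed to approach it.

We answer both questions for the generalized amplitude damping channels. These act on the Bloch vector of a qubit by
$$
(r_1,r_2,r_3)\mapsto(\sqrt\eta\,r_1,\ \sqrt\eta\,r_2,\ \eta r_3+\bar\eta\kappa),\qquad 0<\eta<1,\quad \bar\eta=1-\eta,\quad |\kappa|\le1 .
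$$
They have full Kraus rank when $|\kappa|<1$. For $\kappa=0$ and $\sqrt\eta=1-2p$ we obtain, up to a change of basis, the BB84 channel, which flips the bit and the phase independently with probability $p$.

The unassisted capacity of these channels is known at very low noise [4], and it is positive exactly when $\eta>1/2$ [5]. At intermediate noise the main upper bounds come from degradable extensions [6], [7]. By Lemma 1 and data processing, every such bound is at least $Q_{ss}$. The two-reference expression (1) is also used in [4], to bound the capacity of the depolarizing channel.

Our proof repeatedly combines two copies of a state and splits them into two new states, as in channel polarization [8]. The mean of $\Psi$ is conserved by the chain rule used for additivity in [1]. The combining step is the rotation by $45^\circ$ from the Gaussian optimality proofs of [9], [10]; related central limit arguments for quantum states appear in [11], [12]. Since no optimizer exists here, we follow an estimation error along the recursion. It must converge, and its convergence forces the entropies to approach Gaussian values.

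## II. The capacity of generalized amplitude damping channels

For a probability measure $\mu$ on $[-1,1]$ and $|u|<1$, define
$$
y_\mu(u)=\Bigl(\int\frac{d\mu(r)}{1+ur}\Bigr)^{-1},\qquad
R_u(y)=\frac{\eta y+\bar\eta(1+u\kappa)}{\bar\eta(1-u\kappa)\,y+\eta(1-u^2)} .
$$
Our main results are the following.

**Theorem 1.** *For every generalized amplitude damping channel,*
$$
Q_{ss}=\max_{\mu,\mu'}\ \frac14\int_{-1}^{1}\log\frac{R_u(y_\mu(u))}{R_u(y_{\mu'}(u))}\,\frac{du}{u^2}, \tag{2}
$$
*where the maximum is over all pairs with $y_{\mu'}(u)\le y_\mu(u)$ for all $|u|<1$.*

**Theorem 2.** *For $0<\epsilon<1/2$, a symmetric side channel with $O(\log^2(1/\epsilon))$ output qubits, used together with one copy of the channel, gives coherent information at least $Q_{ss}-\epsilon$. The implied constant is absolute. For fixed rational $\eta,\kappa$, one can compute $Q_{ss}$ to within $\epsilon$ in time $\exp(\operatorname{polylog}(1/\epsilon))$.*

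Call a pair $(\mu,\mu')$ *feasible* if it satisfies the constraint in Theorem 1, and write $V(\mu,\mu')$ for the expression maximized in (2). Expanding the constraint at $u=0$ shows that the two measures of a feasible pair have the same mean $\nu$. Jensen's inequality and the bound $(1+ur)^{-1}\le(1-ur)/(1-u^2)$ then give
$$
\frac{1-u^2}{1-u\nu}\le y_{\mu'}(u)\le y_\mu(u)\le 1+u\nu . \tag{3}
$$
Since $R_u$ is a ratio of affine functions with nonnegative coefficients,
$$
\bigl|\log R_u(y)-\log R_u(z)\bigr|\le|\log y-\log z| . \tag{4}
$$
The integrand in (2) is therefore dominated by the integrable function $-u^{-2}\log(1-u^2)$. So $V$ is continuous on the weakly compact set of feasible pairs, and the maximum exists.

### A. A fermionic formulation

A fermionic system $X$ is a finite set of modes. We write $\mathfrak A(X)$ for the $*$-algebra generated by its annihilation operators, and $S(X)$ for the entropy of a state restricted to this algebra. Odd elements of disjoint systems anticommute. All states are even, that is, they vanish on odd elements. When a system $Z$ is independent of the rest, $\mathbb E_Z$ denotes the operation of averaging it out.

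Given a state $\omega$ and $|u|<1$, define the positive semidefinite form
$$
\langle a,b\rangle_u=(1+u)\,\omega(ba^\dagger)+(1-u)\,\omega(a^\dagger b),\qquad \|a\|_u^2=\langle a,a\rangle_u .
$$
Note that $(1-|u|)\|a\|_0^2\le\|a\|_u^2\le2\|a\|_0^2$.

For a Hermitian contraction $\Gamma$, the *Gaussian state with matrix* $\Gamma$ is the gauge-invariant quasi-free state with $\langle c_i,c_j\rangle_u=(1+u\Gamma)_{ij}$. It is pure when $\Gamma^2=1$.

Let $A$ be a single mode $c$. Add two independent modes $c_0,c_1$ in the pure Gaussian state with matrix
$$
\begin{pmatrix}\kappa&\sqrt{1-\kappa^2}\\ \sqrt{1-\kappa^2}&-\kappa\end{pmatrix}.
$$
Let $B$ be the mode $\sqrt\eta\,c+\sqrt{\bar\eta}\,c_0$, and let $E$ consist of $-\sqrt{\bar\eta}\,c+\sqrt\eta\,c_0$ and $c_1$. Then (1) defines $\Psi$ for every state of a fermionic system $AFG$.

Call such a state *covariant* if it is invariant under a $*$-automorphism $\alpha$ that preserves $\mathfrak A(F)$ and $\mathfrak A(G)$, maps $c$ to $ic$, and squares to the parity automorphism. An element has *charge* $k$ if $\alpha(a)=i^ka$. Elements of different charges modulo 4 are orthogonal in each of the forms $\langle\cdot,\cdot\rangle_u$.

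**Proposition 1.** *The capacity $Q_{ss}$ of the qubit channel is the supremum of $\Psi$ over states of fermionic systems $AFG$. The supremum may be restricted to covariant states.*

The proof is in Appendix A.

### B. Special case: Gaussian states

Put
$$
\varphi(r)=\log2-h\Bigl(\frac{1-r}2\Bigr)=-\frac12\int_0^1\log(1-u^2r^2)\frac{du}{u^2},\qquad
\mathcal I[f]=\int_0^1\bigl(f(u)+f(-u)\bigr)\frac{du}{u^2}.
$$
The integral form of $\varphi$ follows by comparing power series. Each eigenvalue $r$ of $\Gamma$ contributes $\log2-\varphi(r)$ to the entropy of a Gaussian state. Hence, if $M$ has $m$ modes,
$$
S(M|X)=m\log2+\tfrac12\,\mathcal I[\log\det Y], \tag{5}
$$
where $Y(u)$ is the Schur complement obtained from $1+u\Gamma_{MX}$ by eliminating $X$.

For $M=A$ this Schur complement is a scalar $y_X(u)$. It equals $y_\mu(u)$, where $\mu$ is the spectral measure of $\Gamma_{AX}$ at $c$. For $M=B$ and $M=E$ we find
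$$
Y_B=\eta y_X+\bar\eta(1+u\kappa),\qquad
Y_E=\begin{pmatrix}\bar\eta y_X+\eta(1+u\kappa)&u\sqrt{\eta(1-\kappa^2)}\\ u\sqrt{\eta(1-\kappa^2)}&1-u\kappa\end{pmatrix}.
$$
Thus $Y_B/\det Y_E=R_u(y_X)$, and
$$
\Delta(X)=D(y_X),\qquad\text{where}\quad D(y)=-\log2+\tfrac12\,\mathcal I[\log R_u(y(u))]. \tag{6}
$$

Define $y^*(u)=(1-u^2)/y(-u)$. Substitution gives $R_{-u}(y(-u))\,R_u(y^*(u))=1/(1-u^2)$. Since $\mathcal I[\log(1-u^2)]=-4\log2$, it follows that
$$
D(y^*)=-D(y). \tag{7}
$$
In particular, a Gaussian state with $y_F=y_\mu$ and $y_G^*=y_{\mu'}$ has $\Psi=\frac12(D(y_\mu)-D(y_{\mu'}))=V(\mu,\mu')$.

**Proposition 2.**

1. *For every Gaussian state of $AFG$ there is a feasible pair of finitely supported measures with $y_F=y_\mu$ and $y_G^*=y_{\mu'}$.*
2. *Every feasible pair with at most $k$ atoms in each measure arises in this way, with fewer than $2k$ modes in each of $F$ and $G$.*

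**Proposition 3.** *For every feasible pair and every integer $L\ge2$, there is a feasible pair with at most $2(L+1)^2$ atoms in each measure whose value of $V$ differs by $O(L2^{-L})$. The implied constant is absolute.*

The proofs are in Appendices B and C. Together these propositions show that the supremum of $\Psi$ over Gaussian states is the right side of (2).

### C. Arbitrary states

Let $\omega$ be covariant, and let $X$ be $F$ or $G$. Let $w$ be an orthogonal projection of $c$ onto $\mathfrak A(X)$ in the form $\langle\cdot,\cdot\rangle_u$. We may take $w$ to have charge one. Define
$$
e=c-w,\qquad y_X(u)=\|e\|_u^2\in[0,2].
$$

We attach a Gaussian state to $\omega$, in the spirit of the fermionic central limit theorem [13]. Let $\mathcal H_X$ be the space of charge-one elements of $\mathfrak A(X)$, modulo null vectors. By anticommutation, the spaces $\mathbb Cc$, $\mathcal H_F$ and $\mathcal H_G$ are mutually orthogonal for $\langle\cdot,\cdot\rangle_0$. On their direct sum, $\langle\cdot,\cdot\rangle_u$ is represented by $1+u\Gamma$ for a Hermitian contraction $\Gamma$. Let $\hat\omega$ be the Gaussian state with this matrix. By construction, its Schur complements are the functions $y_F,y_G$ just defined.

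To measure the difference between $\omega$ and $\hat\omega$ we use a fermionic form of Stein's identity. On $\mathfrak A(AX)$ put
$$
\ell(a)=\langle e,a\rangle_u-y_X(u)\,\omega(c^\dagger a+ac^\dagger).
$$
This functional vanishes on $\mathfrak A(X)$, on $c$, and on all elements of charge other than one. Define the *defect*
$$
\delta_X(u)=\sup\bigl\{|\ell(gf)|:\ g\in\{c,c^\dagger,c^\dagger c\},\ f\in\mathfrak A(X),\ \|f\|_0\le1\bigr\}.
$$

**Proposition 4.** *Let $\omega_k$ be covariant states, of arbitrary finite dimensions, whose defects $\delta_F(u)$ and $\delta_G(u)$ tend to zero for every $|u|<1$. Then $\Psi(\omega_k)-\Psi(\hat\omega_k)\to0$.*

The proof is in Appendix D.

We now describe the recursion. Take $\omega$ on $AFG$ and an independent copy on $A'F'G'$, and set $c_\pm=(c\pm c')/\sqrt2$. Denote by $B_\pm E_\pm$ the outputs obtained by passing $c_\pm$ through the channel. Define two new states by
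$$
\begin{aligned}
\omega^+&:\ \text{input } c_+, & F^+&=FF'B_-, & G^+&=GG'E_-,\\
\omega^-&:\ \text{input } c_-, & F^-&=FF'E_+, & G^-&=GG'B_+ .
\end{aligned} \tag{8}
$$

**Lemma 2.** *The states $\omega^\pm$ are covariant, and $\Psi(\omega^+)+\Psi(\omega^-)=2\Psi(\omega)$. Moreover, with $\theta=\min(\eta,\bar\eta)$,*
$$
y_{X^\pm}(u)\le y_X(u)-\frac{\theta^2}{16}\,\delta_X(u)^2\qquad(X=F,G). \tag{9}
$$

*Proof.* For covariance, apply $\alpha$ to both copies and multiply each added mode by $i$.

The added modes of two channel uses are in identical Gaussian states, so their joint state is unchanged by the rotation. We may therefore identify the system $B_+B_-$ with $BB'$, and $E_+E_-$ with $EE'$. Then
$$
\begin{aligned}
\Delta(F^+)+\Delta(F^-)&=\bigl[S(B_+B_-FF')-S(E_+B_-FF')\bigr]+\bigl[S(E_+B_-FF')-S(E_+E_-FF')\bigr]\\
&=S(BB'FF')-S(EE'FF')=2\Delta(F).
\end{aligned}
$$
The same calculation applies to $G$, with the intermediate system $B_+E_-GG'$.

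We prove (9) for $\omega^+$; the other case differs only in the sign of $c'$. Put $e_+=(e+e')/\sqrt2$ and $\varepsilon=y_X-y_{X^+}$. We have $\|e_+\|_u^2=y_X$ and $c_+-e_+\in\mathfrak A(X^+)$. Hence $\varepsilon\ge0$, and
$$
|\langle e_+,a\rangle_u|^2\le\varepsilon\,\|a\|_u^2\qquad\text{for all }a\in\mathfrak A(X^+).
$$

The system $X^+$ contains a mode $b=\beta c_-+\beta'c_0$ with $\beta^2\ge\theta$. Averaging out the added modes maps
$$
b/\beta,\qquad b^\dagger/\beta,\qquad \bigl(b^\dagger b-\beta'^2(1-\kappa)/2\bigr)/\beta^2
$$
to $c_-$, $c_-^\dagger$ and $c_-^\dagger c_-$, respectively. The three displayed operators have norm at most $1/\theta$. So for $f\in\mathfrak A(X)$ of definite charge and $g_-\in\{c_-,c_-^\dagger,c_-^\dagger c_-\}$,
$$
|\langle e_+,g_-f\rangle_u|^2\le2\theta^{-2}\varepsilon\,\|f\|_0^2 . \tag{10}
$$

Suppose $a=g_-f$ is odd. Then $a$ anticommutes with $c^\dagger+c'^\dagger$, and therefore
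$$
\sqrt2\,\langle e_+,a\rangle_u=\ell(a_1)+\ell'(a_2).
$$
Here $a_1$ is $a$ with the second copy averaged out, $a_2$ is $a$ with the first copy averaged out, and $\ell'$ is the functional of the second copy. Only products of charge one contribute to the defect, which leaves three cases.

* Let $g_-=c_-$ and let $f$ have charge zero. Since $\ell(c)=0$, we may assume $\omega(f)=0$; subtracting the mean does not increase $\|f\|_0$. Then $a_1=cf/\sqrt2$ and $a_2=0$, so $\ell(cf)=2\langle e_+,a\rangle_u$.
* Let $g_-=c_-^\dagger$ and let $f$ have charge two. Then $\omega(f)=0$, and in the same way $\ell(c^\dagger f)=2\langle e_+,a\rangle_u$.
* Let $g_-=c_-^\dagger c_-$ and let $f$ have charge one. Then $a_1=\frac12(c^\dagger c+\omega(c^\dagger c))f$, while $a_2$ is a linear combination of $c'$ and $c'^\dagger$. So $\ell(c^\dagger cf)=2\sqrt2\,\langle e_+,a\rangle_u$.

With (10), these give $\delta_X(u)^2\le16\,\theta^{-2}\varepsilon$. ∎

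*Proof of Theorem 1.* Let $\omega_0$ be covariant. Given $\omega_k$, let $\omega_{k+1}$ be whichever of $\omega_k^\pm$ has the larger value of $\Psi$. By Lemma 2, $\Psi(\omega_k)$ is nondecreasing.

Fix $u$. The numbers $y_F(u)$ and $y_G(u)$ stay in $[0,2]$ along the sequence. By (9) the squared defects are summable, so the defects tend to zero. Propositions 4 and 2 now give
$$
\Psi(\omega_0)\le\liminf_k\Psi(\hat\omega_k)\le\max V .
$$
By Proposition 1, $Q_{ss}\le\max V$. Conversely, Propositions 2 and 3 give Gaussian states with $\Psi$ arbitrarily close to $\max V$, and Proposition 1 shows that each of these values is at most $Q_{ss}$. ∎

*Proof of Theorem 2.* Apply Proposition 3 to a maximizer of (2), with $L=O(\log(1/\epsilon))$. Proposition 2 then gives a Gaussian state on $m=O(\log^2(1/\epsilon))$ modes with $\Psi\ge Q_{ss}-\epsilon/2$. By Appendix A it is a state of $m$ qubits with the same value of $\Psi$, and Lemma 1 gives the side channel.

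On Gaussian states, $\Psi$ is a signed sum of $O(m)$ terms $h((1-r)/2)$. Each $r$ is an eigenvalue of a Hermitian matrix that is a 1-Lipschitz function of $\Gamma$ in operator norm. It thus suffices to search a net of $m\times m$ Hermitian contractions with spacing polynomial in $\epsilon/m$. Such a net has $(m/\epsilon)^{O(m^2)}$ points. ∎

## III. Complementary remarks

### A. A bound with a single reference qubit

The derivative of $R_u(y)$ in $y$ has the sign of $2\eta-1-u^2(\eta^2-\bar\eta^2\kappa^2)$. For $\eta\le1/2$ this is never positive, and (2) gives $Q_{ss}=0$. Suppose now that $\eta>1/2$ and $|\kappa|<1$. Then $R_u$ is increasing for $|u|<u_0$ and decreasing for $|u|>u_0$, where
$$
u_0^2=\frac{2\eta-1}{\eta^2-\bar\eta^2\kappa^2}\in(0,1).
$$
The single change of sign yields an upper bound with only three real parameters.

**Corollary 1.** *For these channels, $Q_{ss}$ is at most the maximum of $S(EX)-S(BX)$ over Gaussian states in which $X$ is a single mode.*

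*Proof.* By (7), a Gaussian state has $\Psi=-\frac12(D(y_F^*)+D(y_G^*))$. By Proposition 2 and the symmetry between $F$ and $G$, it suffices to bound $-D(y)$ when $y=y_\mu$ and $\mu$ is finitely supported. As in Appendix B, write
$$
y(u)=1+u\nu-u^2x(u),\qquad x(u)=\langle v,(1+u\Gamma_1)^{-1}v\rangle .
$$
If $v=0$, an uncorrelated mode already gives this $y$. Otherwise $1/x(u)$ is the minimum of $\langle a,(1+u\Gamma_1)a\rangle$ subject to $\langle v,a\rangle=1$, so $1/x$ is concave.

Let $1/\tilde x$ be the affine function that agrees with $1/x$ at $\pm u_0$. Write $\tilde x=s^2/(1+ut)$ and $\tilde y=1+u\nu-u^2\tilde x$. By concavity, $y\ge\tilde y$ for $|u|\le u_0$, while $\tilde x>0$ and $0<y\le\tilde y$ for $u_0\le|u|<1$. The latter inequalities show that $\left(\begin{smallmatrix}\nu&s\\ s&t\end{smallmatrix}\right)$ is a contraction. Its Schur complement is $\tilde y$. Finally, $R_u(y)\ge R_u(\tilde y)$ for every $u$, so $-D(y)\le-D(\tilde y)$. ∎

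### B. The BB84 channel

Let $\kappa=0$ and $\sqrt\eta=1-2p$. The hashing rate is $H=\log2-2h(p)$. Define
$$
K=\max_{0\le x\le1}K(x),\qquad K(x)=\varphi(\sqrt\eta)+\varphi(\sqrt{\eta x})-\varphi\bigl(\sqrt{\eta+\bar\eta x}\bigr).
$$
With $x=(1-2q)^2$, the quantity $K(x)$ is the one-way BB84 key rate of [14] when each raw bit is deliberately flipped with probability $q$.

**Corollary 2.** *For $0<p<(1-1/\sqrt2)/2$,*
$$
K\le Q_{ss}\le\min\Bigl\{2K-H,\ \ 2\sqrt\eta\,\operatorname{artanh}\sqrt{2-1/\eta}-2\operatorname{artanh}\sqrt{2\eta-1}\Bigr\}.
$$
*In particular, the right side is an upper bound on $Q$.*

*Proof.* For constant $x\in[0,1]$, the function $1-u^2x$ equals $y_\mu$ for the uniform measure on $\pm\sqrt x$. Also,
$$
R_u(1-u^2x)=\frac{1-\eta xu^2}{1-(\eta+\bar\eta x)u^2},
$$
so $-D(1-u^2x)=2K(x)-H$ and $D(1)=H$. The feasible pair $y_\mu=1$, $y_{\mu'}=1-u^2x$ therefore has $V=K(x)$. This proves the lower bound.

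For the upper bounds, we first show that $y_F$ and $y_G$ may be assumed even in $u$. Since $R_u=R_{-u}$, the Gaussian states with matrices $\Gamma$ and $-\Gamma$ have the same $\Psi$. Combine these two states as in (8). The chain rule of Lemma 2 still applies, so one of the two resulting Gaussian states has at least this value of $\Psi$. If $y_0$ and $y_1$ are the even and odd parts of $y_X$, the new Schur complement is
$$
y_0-\frac{\eta y_1^2}{\eta y_0+\bar\eta}\qquad\text{or}\qquad y_0-\frac{\bar\eta y_1^2}{\bar\eta y_0+\eta(1-u^2)},
$$
according as $X$ receives a $B$ or an $E$ output. Both are even.

For even $y$, the proof of Corollary 1 has $\nu=0$ and produces a constant $\tilde x\in[0,1]$. Hence $Q_{ss}\le2K-H$.

For the other bound, discard the nonpositive part $|u|>u_0$ of the integral in (2), and use (3) with $\nu=0$ on the rest. This gives
$$
Q_{ss}\le\frac12\int_0^{u_0}\log\frac{1-u^2}{(1-\eta u^2)^2}\,\frac{du}{u^2},\qquad u_0=\frac{\sqrt{2\eta-1}}{\eta}.
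$$
Integration by parts gives the stated expression, since $1-u_0^2=(1-\eta u_0^2)^2$. ∎

The table gives rounded values in bits. For comparison, the last column is the closed-form bound $h(\frac12-2p(1-p))-h(2p(1-p))$ of [6].

| $p$ | $H$ | $K$ | Upper bound of Corollary 2 | Bound of [6] |
|---|---|---|---|---|
| 0.05 | 0.427206 | 0.427207 | 0.427209 | 0.5209 |
| 0.08 | 0.1956 | 0.1971 | 0.1985 | 0.3338 |
| 0.11 | 0.0002 | 0.0298 | 0.0595 | 0.1729 |
| 0.13 | negative | 0 | 0.0278 | 0.0755 |

Note that $K>H$ throughout this range of $p$, since $K(1)=H$ and $K'(x)\to-\infty$ as $x\to1$. For sufficiently small $p$, Theorem 1.1 of [4] and Pauli covariance give $Q=H$. In that regime $Q_{ss}-Q$ is positive and lies between $K-H$ and $2(K-H)$.

### C. Scope of the method

Formula (2) is a variational expression, and we do not claim a closed form for its maximum. When $|\kappa|<1$ and $\eta>1/2$, the non-attainment theorem of [3] and Proposition 2 show that the two maximizing measures cannot both be finitely supported.

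The proof uses the realization of the channel as a fermionic beam splitter. It does not cover the depolarizing channel, or independent bit and phase flips with unequal probabilities.

## Appendix

### A. Proof of Proposition 1

Order the modes as $F,A,G$ and apply the Jordan–Wigner map. Even states become density matrices on the corresponding qubits that commute with the total parity. For a block of consecutive modes, restriction of an even state becomes the ordinary partial trace.

Let $X$ be adjacent to $A$, on either side. The span of $cf$ and $c^\dagger f$, with $f\in\mathfrak A(X)$ odd, is mapped onto the span of $\sigma^\pm\otimes f$ with $f$ odd. For even $f$, the element $[c,c^\dagger]f$ is mapped to $\sigma_z\otimes f$. Both the fermionic channel and the qubit channel multiply expectations of the first kind by $\sqrt\eta$. In those of the second kind, both replace $\sigma_z$ by $\eta\sigma_z+\bar\eta\kappa$. So $S(BX)$ is the same in the two pictures.

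The state of $AX$ has a purification of definite parity. Place the purifying system $X^c$ on the other side of $A$. In both pictures $S(EX)=S(BX^c)$, and the preceding paragraph applies to $X^c$. Hence $\Psi$ is the same in the two pictures, and the fermionic supremum is at most $Q_{ss}$.

Conversely, let $\rho$ be any state of the qubit $A$ and systems $F,G$, padded so that their dimensions are powers of two. With $W=\operatorname{diag}(1,-i)$ acting on $A$, form
$$
\frac14\sum_{k\in\mathbb Z_4}W^k\rho W^{-k}\otimes|k\rangle\langle k|\otimes|k\rangle\langle k| ,
$$
and append one flag to $F$ and the other to $G$. Phase covariance of the channel shows that $\Psi$ is unchanged.

Let $U_F,U_G$ shift the flags cyclically. The new state commutes with $U_F\otimes W\otimes U_G$. The operators $U_F^2$ and $U_G^2$ have eigenvalues $\pm1$ with equal multiplicities, so we may identify $F$ and $G$ with Fock spaces having these parity operators. Then $c=U_F^2\otimes|0\rangle\langle1|\otimes1$. Conjugation by $U_F\otimes W\otimes U_G$ has all the properties required of $\alpha$. ∎

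### B. Proof of Proposition 2

*Part 1.* Dilate $\Gamma$ to a Hermitian unitary $\tilde\Gamma$ on a larger finite-dimensional space. Let $\mathcal H$ be the orthogonal complement of $\mathbb Cc\oplus\mathcal H_G$, and let $z(u)$ be the Schur complement at $c$ obtained by eliminating $\mathcal H$. Then $z=y_{\mu'}$ for a finitely supported $\mu'$. Since $\mathcal H\supset\mathcal H_F$, we have $z\le y_F$.

The inverse of the compression of $1+u\tilde\Gamma$ to $\mathbb Cc\oplus\mathcal H$ is the Schur complement of
$$
(1+u\tilde\Gamma)^{-1}=\frac{1-u\tilde\Gamma}{1-u^2}
$$
obtained by eliminating $\mathcal H_G$. Comparing the entries at $(c,c)$ gives $1/z(u)=y_G(-u)/(1-u^2)$, that is, $z=y_G^*$.

*Part 2.* We use the following theorem of Ameur [15]. Suppose two finite-dimensional spaces each carry a pair of Hilbert norms $|\cdot|_0,|\cdot|_1$, and put
$$
\mathcal K(t,a)=\inf\{|a_0|_0^2+t|a_1|_1^2:\ a_0+a_1=a\}.
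$$
If $v$ in the first space and $v'$ in the second satisfy $\mathcal K(t,v)\le\mathcal K(t,v')$ for all $t>0$, then there is a linear map $T$ with $Tv'=v$ that is a contraction for both norms.

Assume first that all atoms lie in $(-1,1)$. Multiplication by $r$ on $L^2(\mu)$ and on $L^2(\mu')$, with $c$ the constant function, gives matrices
$$
\begin{pmatrix}\nu&v^*\\ v&\Gamma_1\end{pmatrix}\ \text{on }\mathbb Cc\oplus\mathcal H_1,\qquad
\Gamma'=\begin{pmatrix}\nu&v'^*\\ v'&\Gamma_2\end{pmatrix}\ \text{on }\mathbb Cc\oplus\mathcal H_2 .
$$
Here $\dim\mathcal H_j\le k-1$, and $y_\mu=1+u\nu-u^2\langle v,(1+u\Gamma_1)^{-1}v\rangle$. Feasibility therefore says that
$$
\langle v,(1+u\Gamma_1)^{-1}v\rangle\le\langle v',(1+u\Gamma_2)^{-1}v'\rangle\qquad(|u|<1).
$$
Give $\mathcal H_j$ the two squared norms $\langle a,(1\pm\Gamma_j)^{-1}a\rangle$. Then
$$
\mathcal K(t,a)=\frac t{1+t}\langle a,(1+u\Gamma_j)^{-1}a\rangle,\qquad u=\frac{t-1}{t+1}.
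$$
Ameur's theorem provides $T:\mathcal H_2\to\mathcal H_1$ with $Tv'=v$ and $T(1\pm\Gamma_2)T^*\le1\pm\Gamma_1$.

Put $\Lambda=(1-TT^*)^{1/2}$. We have $-\Lambda^2\le\Gamma_1-T\Gamma_2T^*\le\Lambda^2$, so $\Gamma_1=T\Gamma_2T^*+\Lambda\Gamma_3\Lambda$ for a Hermitian contraction $\Gamma_3$ on $\mathcal H_1$.

Consider $\Gamma'\oplus\Gamma_3$ on $\mathbb Cc\oplus\mathcal H_2\oplus\mathcal H_1$, and let $\mathcal H_F$ be the range of the isometry $f\mapsto(T^*f,\Lambda f)$. The compression to $\mathbb Cc\oplus\mathcal H_F$ is the matrix of $\mu$, so $y_F=y_\mu$. Eliminating all of $\mathcal H_2\oplus\mathcal H_1$ gives $y_{\mu'}$. Now dilate to a Hermitian unitary by adding a space $\mathcal H_G$ of dimension at most $2k-1$. Part 1 gives $y_G^*=y_{\mu'}$.

If there are atoms at $\pm1$, scale both measures by a factor $s<1$. This replaces $u$ by $su$ and preserves feasibility. The resulting matrices have bounded size, and any limit point as $s\to1$ has the required Schur complements. ∎

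### C. Proof of Proposition 3

Divide $[-1,1]$ into $2L+2$ intervals at the points $0$ and $\pm(1-2^{-j})$, $1\le j\le L$. On each interval, replace $\mu$ by its $L$-point Gauss quadrature and $\mu'$ by its $(L+1)$-point Lobatto quadrature. A restriction that already has this few atoms is left unchanged.

These quadratures are positive measures on the interval, and they preserve moments up to order $2L-1$. If $f^{(2L)}\ge0$, the first underestimates $\int f$ and the second overestimates it [16]. This applies to $f(r)=1/(1+ur)$. So $y_\mu$ can only increase, $y_{\mu'}$ can only decrease, and the new pair is feasible.

Suppose $1-|u|\ge2^{1-L}$. On an interval with midpoint $r_0$, put $q=u(r-r_0)/(1+ur_0)$. The choice of intervals gives $|q|\le|u|/3$. Moreover,
$$
f(r)=f(r_0)\sum_{j<2L}(-q)^j+q^{2L}f(r).
$$
The polynomial part is integrated exactly. Hence each of $\log y_\mu$ and $\log y_{\mu'}$ changes by at most $-\log(1-(u/3)^{2L})\le2u^29^{-L}$.

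For the remaining $u$, every $y_\mu(u)$ lies in $[1-|u|,2]$, so the change is at most $\log(2/(1-|u|))$. Using (4) and integrating, we find that $V$ changes by $O(9^{-L}+L2^{-L})$. ∎

### D. Proof of Proposition 4

Fix $X\in\{F,G\}$ and $M\in\{B,E\}$, and let $m\le2$ be the number of modes of $M$. It suffices to show that the values of $S(M|X)$ for $\omega_k$ and $\hat\omega_k$ differ by $o(1)$. We drop the index $k$. No constant below depends on the state or on the size of $X$.

For $0\le\tau\le1$, let $M_\tau$ be obtained by mixing each mode of $M$, with transmissivity $\tau$, with a fresh maximally mixed mode. Its modes have the form $b_j=v_jc+z_j$. Here $v_j$ is real, and $z_j$ is a linear combination of the modes $\zeta_l$ of an independent Gaussian system $Z$. Put
$$
e_j=v_je+z_j\in\mathfrak A(M_\tau X),\qquad (Y_\tau)_{ij}=\langle e_i,e_j\rangle_u .
$$
Then $Y_\tau=\tau Y_1+(1-\tau)$, and $Y_\tau$ is also the Schur complement in (5) for $\hat\omega$. Define
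$$
\lambda_j(a)=\omega(\{b_j^\dagger,a\}),\qquad J_j(u)=\sup_{a\in\mathfrak A(M_\tau X)}\frac{|\lambda_j(a)|^2}{\|a\|_u^2}.
$$

*1) A norm bound.* Let $\rho_\tau$ be the density matrix of $M_\tau X$. It is obtained from $\rho_1$ by applying, for each of the $2m$ Majorana operators $\gamma$ of $M$, the map
$$
\rho\mapsto\sqrt\tau\,\rho+(1-\sqrt\tau)\,\tfrac12(\rho+\gamma\rho\gamma). \tag{11}
$$
Hence $\rho_\tau\ge(1-\sqrt\tau)^{2m}\rho_0$, where $\rho_0$ is the product of the maximally mixed state and the state of $X$. Expand $a=\sum_I\gamma_If_I$ in the Majorana monomials of $M_\tau$, with $f_I\in\mathfrak A(X)$. Then
$$
\|a\|_u^2\ge(1-\sqrt\tau)^{2m}\sum_I\|f_I\|_u^2 . \tag{12}
$$

The functional $\lambda_j$ vanishes on even elements. For odd $a$ we have $\{b_j^\dagger,a\}=\sum_Ig_If_I$, with $g_I\in\mathfrak A(M_\tau)$ of norm at most 2. Applying Cauchy–Schwarz in both orders gives
$$
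|\omega(g_If_I)|^2\le4\min\{\omega(f_I^\dagger f_I),\omega(f_If_I^\dagger)\}\le2\|f_I\|_u^2 .
$$
So $J_j(u)$ is bounded uniformly in $u$ when $\tau$ stays away from 1. The same holds for $Y_\tau^{-1}$, because $Y_\tau\ge1-\tau$.

*2) Stein's identity at the output.* For $a\in\mathfrak A(M_\tau X)$ we claim that
$$
\langle e_i,a\rangle_u-\sum_j(Y_\tau)_{ij}\lambda_j(a)=v_i\,\ell(\mathbb E_Za). \tag{13}
$$
Both sides vanish for even $a$. For odd $a$, the definition of $\ell$ and Wick's rule for $Z$ give
$$
\langle e,a\rangle_u=\ell(\mathbb E_Za)+y_X\,\omega(\{c^\dagger,a\}),\qquad
\langle z_i,a\rangle_u=\sum_l\langle z_i,\zeta_l\rangle_u\,\omega(\{\zeta_l^\dagger,a\}).
$$
Modes orthogonal to $M_\tau X$ anticommute with $a$. So $\{\xi^\dagger,a\}=\sum_j\{\xi^\dagger,b_j\}\{b_j^\dagger,a\}$ for $\xi=c$ and for $\xi=\zeta_l$. Substituting, and using $(Y_\tau)_{ij}=v_iv_jy_X+\langle z_i,z_j\rangle_u$, gives (13).

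Each $\mathbb E_Z\gamma_I$ is a combination of $1,c,c^\dagger,c^\dagger c$ with bounded coefficients. By (12), the right side of (13) is at most $C(\tau,u)\,\delta_X(u)\|a\|_u$ in modulus. Now solve (13) for $\lambda_j$. The functional $\sum_i(Y_\tau^{-1})_{ji}\langle e_i,\cdot\rangle_u$ has squared norm $(Y_\tau^{-1})_{jj}$, so
$$
\Bigl|\sqrt{J_j(u)}-\sqrt{(Y_\tau^{-1})_{jj}}\Bigr|\le C'(\tau,u)\,\delta_X(u). \tag{14}
$$

*3) The derivative of the entropy.* We need an identity of de Bruijn type; see [17], [18] for related ones. For $\tau<1$ the support of $\rho_\tau$ is that of $\rho_0$. It is invariant under $b_j$ and $b_j^\dagger$, and we restrict to it. In an eigenbasis of $\rho_\tau$ with eigenvalues $p_s$,
$$
J_j(u)=\sum_{s,t}\frac{|(b_j)_{st}|^2(p_s+p_t)^2}{(1+u)p_s+(1-u)p_t}=\int\frac{d\pi_j(r)}{1+ur}. \tag{15}
$$
Here $\pi_j$ places mass $|(b_j)_{st}|^2(p_s+p_t)$ at $(p_s-p_t)/(p_s+p_t)$. It is a probability measure, since $\{b_j,b_j^\dagger\}=1$.

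From (11), $\tau\,d\rho_\tau/d\tau=\frac12\sum_j(\rho_\tau-b_j\rho_\tau b_j^\dagger-b_j^\dagger\rho_\tau b_j)$. Therefore
$$
\begin{aligned}
-\tau\frac{d}{d\tau}S(M_\tau|X)&=\frac12\sum_{j,s,t}|(b_j)_{st}|^2(p_s-p_t)\log\frac{p_s}{p_t}\\
&=\sum_j\int r\operatorname{artanh}r\,d\pi_j(r)=\frac12\sum_j\mathcal I[J_j-1].
\end{aligned} \tag{16}
$$
For $\hat\omega$, differentiating (5) gives the last expression in (16) with $(Y_\tau^{-1})_{jj}$ in place of $J_j$. This function also has the integral form in (15), for a spectral measure of the matrix of $M_\tau X$.

*4) Passing to the limit.* Any function $J$ of the form (15) satisfies
$$
0\le\frac{J(u)+J(-u)-2}{u^2}\le\frac2{1-u^2}.
$$
Together with step 1, this bounds both integrands uniformly for $0<u<1$ and $\tau_0\le\tau\le\tau_1$, whenever $0<\tau_0<\tau_1<1$. By (14), (16) and dominated convergence, the increment $S(M_{\tau_1}|X)-S(M_{\tau_0}|X)$ for $\omega_k$ differs from that for $\hat\omega_k$ by $o(1)$.

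Finally, (11) shows that $\rho_\tau$ is within trace distance $2m\sqrt\tau$ of $\rho_0$, and within $2m(1-\sqrt\tau)$ of $\rho_1$. The Alicki–Fannes–Winter inequality [19] states that at trace distance at most $\varepsilon$, the conditional entropy $S(M|X)$ changes by at most
$$
2\varepsilon\log\dim M+(1+\varepsilon)\,h\Bigl(\frac{\varepsilon}{1+\varepsilon}\Bigr).
$$
It applies here through the Jordan–Wigner map, and it does not involve the size of $X$. At $\tau=0$ both conditional entropies equal $m\log2$. Letting $k\to\infty$, and then $\tau_0\to0$ and $\tau_1\to1$, completes the proof. ∎

## References

[1] G. Smith, J. A. Smolin, and A. Winter, "The quantum capacity with symmetric side channels," *IEEE Trans. Inf. Theory*, vol. 54, 2008; arXiv:quant-ph/0607039.

[2] G. Smith and J. Yard, "Quantum communication with zero-capacity channels," *Science*, vol. 321, 2008.

[3] S. Iyer, S. Ghosal, R. G. Ahmed, A. Meiburg, and G. Smith, "Symmetric-side channels, Fisher informations and dimensionality," arXiv:2612.21041.

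[4] H. Mao and K. Fang, "Quantum capacity of all low-noise channels: exact solution and high orders," arXiv:2612.20522.

[5] R. G. Ahmed, S. Bhalerao, S. Lee, F. Leditzky, D. Leung, L. Schaeffer, and G. Smith, "Quantum capacity of qubit channels in Gaussian-land," arXiv:2612.35474.

[6] G. Smith and J. A. Smolin, "Additive extensions of a quantum channel," arXiv:0712.2471.

[7] F. Kianvash, M. Fanizza, and V. Giovannetti, "Bounding the quantum capacity with flagged extensions," *Quantum*, vol. 6, 2022; arXiv:2008.02461.

[8] E. Arıkan, "Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[9] E. H. Lieb, "Gaussian kernels have only Gaussian maximizers," *Invent. Math.*, vol. 102, 1990.

[10] Y. Geng and C. Nair, "The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

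[11] M. M. Wolf, G. Giedke, and J. I. Cirac, "Extremality of Gaussian quantum states," *Phys. Rev. Lett.*, vol. 96, 2006.

[12] E. Greplová and G. Giedke, "Degradability of fermionic Gaussian channels," arXiv:1604.01954.

[13] R. L. Hudson, "A quantum-mechanical central limit theorem for anti-commuting observables," *J. Appl. Probab.*, vol. 10, 1973.

[14] B. Kraus, N. Gisin, and R. Renner, "Lower and upper bounds on the secret-key rate for quantum key distribution protocols using one-way classical communication," *Phys. Rev. Lett.*, vol. 95, 2005.

[15] Y. Ameur, "The Calderón problem for Hilbert couples," *Ark. Mat.*, vol. 41, 2003. See also Theorem 1 of "Interpolation between Hilbert spaces," arXiv:1401.6090.

[16] S. Karlin and W. J. Studden, *Tchebycheff Systems: With Applications in Analysis and Statistics*. Interscience, 1966.

[17] G. De Palma and D. Trevisan, "The conditional entropy power inequality for bosonic quantum systems," arXiv:1706.00440.

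[18] N. J. B. Aza and D. A. Barbosa T., "Entropy power inequality in fermionic quantum computation," arXiv:2008.05532.

[19] A. Winter, "Tight uniform continuity bounds for quantum entropies," *Commun. Math. Phys.*, vol. 347, 2016.
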